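# Nodal volume of random hyperspherical harmonics: exact variance and a Berry–Esseen bound in total variation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T_\ell$ be the unit-variance Gaussian spherical harmonic of degree $\ell$ on $\mathbb S^d$, and let $\mathcal L_\ell=\mathcal H^{d-1}(T_\ell^{-1}(0))$. Write $\mathcal L_\ell[q]$ for its $q$-th Wiener chaos component, and put
$$F=\frac{\mathcal L_\ell-\mathbb E\mathcal L_\ell}{\sqrt{\operatorname{Var}\mathcal L_\ell}}.$$

**Known results.** For $d=2$, Wigman [15] found the variance asymptotics, and Marinucci, Rossi and Wigman [10] proved a central limit theorem (CLT). For $d\ge3$, Marinucci, Rossi and Todino [9] proved $\operatorname{Var}\mathcal L_\ell=O(\ell^{2-d})$. They conjectured that this order is sharp, that every even chaos of order at least four has this order, and that a CLT holds. The 2026 paper [14] still records sharpness as a conjecture.

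For Euclidean random waves, the exact order of the variance and a qualitative CLT are due to Gass [8]; see also [6] for $d=3$. On the sphere, convergence in total variation is known for regular functionals of Hermite rank two [4], a class that excludes the nodal volume. Cumulant asymptotics for nodal volumes are proved in [1] under non-degeneracy and integrability hypotheses. In our setting the 2-jet is degenerate and the limiting covariance is not square integrable.

**New results.** We prove the three conjectures of [9]. We also obtain, up to logarithms, the Berry–Esseen rate of a sum of $\ell^d$ independent terms. Below, $\mathcal N$ is standard normal, $d_{TV}$ and $d_W$ are the total variation and 1-Wasserstein distances, and $\kappa_m$ is the $m$-th cumulant.

**Theorem 1.** *Let $d\ge3$. There is $v_d>0$, given by (6), such that*
$$\operatorname{Var}\mathcal L_\ell=v_d\,\ell^{2-d}\bigl(1+O(\ell^{-1})\bigr).$$
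*For every $q\ge2$, $\ell^{d-2}\operatorname{Var}\mathcal L_\ell[2q]$ has a finite positive limit.*

**Theorem 2.** *Let $d\ge3$. There is $C=C(d)$ such that, for large $\ell$,*
$$d_{TV}(F,\mathcal N)+d_W(F,\mathcal N)+|\kappa_3(F)|\le \ell^{-d/2}(\log\ell)^C .$$
*For each $m\ge4$ and large $\ell$, $|\kappa_m(F)|\le\ell^{-m(d-1)/4}(\log\ell)^{C(d,m)}$. In particular, all moments of $F$ converge to those of $\mathcal N$.*

**Theorem 3.** *Let $d=3$. Then $\mathbb EF^3\sim-c\,\ell^{-3/2}\log\ell$ with $c>0$. Both distances in Theorem 2 equal $\ell^{-3/2+o(1)}$, so the exponent is optimal.*

We do not prove a matching lower bound on the distances for $d\ge4$.

**Method.** The main tool is a cumulant estimate for local functionals of an eigenfunction (Section 4). It uses only first moments of products, so it applies to the singular second derivative of the nodal volume. This lets us apply Stein's method twice, as Nourdin and Peccati did on a fixed chaos [11]. Grouping points into clusters is as in [1], and derivatives of nodal volumes were studied in [2, 12]. Our positivity proof combines the spectral viewpoint of [8] with the form of the chaos expansion found in [13].

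## 2. Preliminaries

Fix $d\ge3$ and let $\ell$ be large. Constants do not depend on $\ell$ or on points of the sphere. We write $A\lesssim B$ for $A\le C(\log\ell)^CB$. Put
$$\lambda=\sqrt{\ell(\ell+d-1)},\qquad a=\frac{d-1}2\ge1,\qquad \sigma(s)=\lambda\sin(s/\lambda).$$

We work on the sphere $M$ of radius $\lambda$, with $f(x)=T_\ell(x/\lambda)$. The nodal volume of $f$ is $V=\lambda^{d-1}\mathcal L_\ell$. Let $H=\ker(\Delta+1)$, with norm
$$\|h\|^2=\frac{\dim H}{|M|}\int_Mh^2\asymp\lambda^{-1}\int_Mh^2 .$$
Then $f$ is a standard Gaussian vector in $H$. We have $h(x)=\langle h,k_x\rangle$ for unit vectors $k_x$, and we write $\langle k_x,k_y\rangle=k(\operatorname{dist}(x,y))$. Since $h(-x)=(-1)^\ell h(x)$, we set
$$|x-y|=\min_\pm\operatorname{dist}(x,\pm y),\qquad\rho(x,y)=(1+|x-y|)^{-a}.$$

Let $\|h\|_x=\sup_{B(x,2)}|h|$. Interior elliptic estimates give, for $h\in H$,
$$\|h\|_{C^j(B(x,3/2))}\le C_j\|h\|_x,\qquad\|h\|_x\le C\|h\|_{L^2(B(x,3))}.\tag{1}$$
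In particular, $\|f\|_x$ has $L^p$ norm at most $C\sqrt p$.

In polar coordinates $(s,\omega)$ about any point, $H$ has an orthonormal basis $e_{nj}=\sigma(s)^{-a}u_n(s)Y_{nj}(\omega)$, $0\le n\le\ell$. Here the $Y_{nj}$ are orthonormal harmonics of degree $n$ on $\mathbb S^{d-1}$, and
$$u_n''+(\tau^2-\nu_n\sigma^{-2})u_n=0,\qquad\tau^2=1+a^2/\lambda^2,\quad\nu_n=(n+a)(n+a-1).\tag{2}$$
The energy $\mathcal E_n=\tau^2u_n^2+u_n'^2$ therefore satisfies
$$|\mathcal E_n'|\le\nu_n\sigma^{-2}\mathcal E_n.\tag{3}$$

The vector $\zeta(x)=(f(x),\sqrt d\,\nabla f(x))$ is standard Gaussian. For points at distance $s$, in frames parallel along the joining geodesic, its cross-covariance is
$$\Sigma(s)=\begin{pmatrix}k&\sqrt d\,k'\\-\sqrt d\,k'&-d\,k''\end{pmatrix}\oplus k_\perp I_{d-1},\qquad k_\perp=-d\,k'/\sigma.\tag{4}$$
Let $\mu$ be the uniform probability measure on $\mathbb S^{d-1}$. Define $\Sigma_\infty$ by (4), with $k_\infty(s)=\int\cos(s\xi_1)\,d\mu(\xi)$ in place of $k$ and $s$ in place of $\sigma$.

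**Lemma 4.**

(i) *For $s$ in a fixed bounded interval, $\Sigma$ extends analytically in $(s,\lambda^{-2})$ to $\lambda^{-2}=0$, where it equals $\Sigma_\infty$. On that interval, $1-k^2\ge cs^2$ and $1-k_\perp^2\ge cs^2$.*

(ii) *For $1\le s\le\pi\lambda/2$,*
$$\|\Sigma(s)\|+\|\Sigma_\infty(s)\|\le Cs^{-a},\qquad\|\Sigma(s)-\Sigma_\infty(s)\|\le Cs^{2-a}\lambda^{-2}.$$
*In particular, $|\langle k_x,k_y\rangle|\le C\rho(x,y)$.*

*Proof.* (i) The hypergeometric series for Gegenbauer polynomials reads
$$k(s)=\sum_{n\ge0}\frac{(\lambda\sin(s/2\lambda))^{2n}}{(d/2)_n\,n!}\prod_{j<n}\bigl(j(j+d-1)\lambda^{-2}-1\bigr).$$
It converges uniformly for bounded complex $s$ and small complex $\lambda^{-2}$. Both $k$ and $k_\perp$ are even and equal $1$ at $0$. Their limits are $k_\infty$ and $d\int\xi_2^2\cos(s\xi_1)\,d\mu$. These have negative second derivative at $0$ and modulus less than $1$ elsewhere.

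(ii) The function $u=\sigma^ak$ solves (2) with $n=0$, and $u_\infty=s^ak_\infty$ solves the limiting equation. On $[1,\pi\lambda/2]$ the coefficients differ by $O(\lambda^{-2})$. By (i), so do the data at $s=1$. By (3), both equations have uniformly bounded propagators. Variation of constants shows that $u,u',u''$ are bounded and differ from $u_\infty,u_\infty',u_\infty''$ by $O(s\lambda^{-2})$. Finally, $(s/\sigma)^a-1$ and its first two derivatives are $O(s^2\lambda^{-2})$. ∎

## 3. Proof of Theorem 1

Let $(\zeta_0,\zeta')$ and $(\eta_0,\eta')$ be jointly Gaussian standard vectors in $\mathbb R\times\mathbb R^d$ with cross-covariance $\Sigma$. Put
$$K(\Sigma)=d^{-1}\,p_{\zeta_0,\eta_0}(0,0)\;\mathbb E\bigl[|\zeta'||\eta'|\,\big|\,\zeta_0=\eta_0=0\bigr],$$
where $p_{\zeta_0,\eta_0}$ is the joint density. The Kac–Rice formula [3, Ch. 6] gives $\mathbb EV^2=\iint K(\Sigma(|x-y|))\,dx\,dy$.

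Near $\Sigma=0$, the function $K$ is even and analytic. Write $K=\sum_qK_{2q}$, with $K_{2q}$ homogeneous of degree $2q$.

The chaos expansion [9, Prop. 3.2 and Thm. 3.4] states that $V[2]$ and the odd components vanish, and that $V[2q]=\int_Mp_{2q}(\zeta(x))\,dx$. Here $p_{2q}$ is the Hermite component of degree $2q$ of $d^{-1/2}\delta_0(\zeta_0)|\zeta'|$. This formula also holds for $q=1$, where the integrand is a multiple of $|\nabla f|^2-f^2$.

Mehler's expansion gives $\mathbb E[p_{2q}(\zeta)p_{2q}(\eta)]=K_{2q}(\Sigma)$. Hence $K_0|M|^2=(\mathbb EV)^2$ and $\iint K_2=0$. With $\Phi=K-K_0-K_2$ and $c_d=2|\mathbb S^d||\mathbb S^{d-1}|$, we obtain
$$\lambda^{d-2}\operatorname{Var}\mathcal L_\ell=c_d\int_0^{\pi\lambda/2}\Phi(\Sigma(s))\,\sigma(s)^{2a}\,ds.\tag{5}$$
Define
$$v_d=c_d\int_0^\infty\Phi(\Sigma_\infty(s))\,s^{d-1}\,ds.\tag{6}$$

**The error term.** Fix a large $s_0$. Near $\Sigma=0$ we have $\Phi=O(\|\Sigma\|^4)$ and $\nabla\Phi=O(\|\Sigma\|^3)$. By Lemma 4(ii), the integrands of (5) and (6) differ on $[s_0,\pi\lambda/2]$ by $O(s^{2-2a}\lambda^{-2})=O(\lambda^{-2})$. The tail of (6) is $O(\lambda^{1-2a})=O(\lambda^{-1})$.

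On $[0,s_0]$, Lemma 4(i) shows that $s(1-k^2)^{-1/2}$ and $k'^2/(1-k^2)$ are smooth in $(s,\lambda^{-2})$. By (4), so is the covariance matrix of $(\zeta',\eta')$ given $\zeta_0=\eta_0=0$. The matrix square root is $\frac12$-Hölder on positive semidefinite matrices, so the integrands differ by $O(\lambda^{-1})$ there.

Thus (5) equals $v_d+O(\lambda^{-1})$. Similarly, for $q\ge2$, dominated convergence gives
$$\lambda^{d-2}\operatorname{Var}\mathcal L_\ell[2q]\longrightarrow v_{d,q}:=2|\mathbb S^d|\int_{\mathbb R^d}K_{2q}(\Sigma_\infty(|x|))\,dx.$$
Since $v_d\ge v_{d,2}$, it remains to prove $v_{d,q}>0$.

**Positivity.** Write $|p|=c\int|\omega\cdot p|\,d\mu(\omega)$ and use the one-dimensional Hermite expansions of $\delta_0$ and $|\cdot|$, as in [13]. The top-degree part of $p_{2q}$ is then
$$P_{2q}(u,p)=(-1)^{q-1}c_{d,q}\sum_{i+j=q}\frac{u^{2i}\int(\omega\cdot p)^{2j}d\mu(\omega)}{i!\,j!\,(2j-1)},\qquad c_{d,q}>0.\tag{7}$$
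Let $\widetilde P_{2q}$ be the associated symmetric multilinear form, and let $\psi(\xi)=(1,\mathrm i\sqrt d\,\xi)$. Wick's formula gives
$$K_{2q}(\Sigma_\infty(|x|))=(2q)!\int\bigl|\widetilde P_{2q}(\psi(\xi^1),\dots,\psi(\xi^{2q}))\bigr|^2e^{\mathrm ix\cdot\sum_j\xi^j}\,d\mu^{\otimes2q}.$$
This function of $x$ is integrable. So the image of $|\widetilde P_{2q}|^2\mu^{\otimes2q}$ under the sum map has a continuous density, and $v_{d,q}$ is a positive multiple of its value at $0$.

That value is positive if $\widetilde P_{2q}\ne0$ at some configuration with sum zero at which the sum map is a submersion. For $q\ge2$, the configurations $(\xi,-\xi,e,-e,\dots,e,-e)$ with $\xi\ne\pm e$ are of this kind. By continuity, it suffices to show that $\widetilde P_{2q}\neq0$ when $\xi=e$.

The value at $\xi=e$ is a positive multiple of the mean over $t$ of $P_{2q}(\cos t,\sqrt d\,e\sin t)$. The mean of $\cos^{2i}t\,\sin^{2j}t$ is $(\frac12)_i(\frac12)_j/q!$. So the value is a nonzero multiple of
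$$\sum_{j=0}^q\frac{\beta_{q-j}\beta_j}{2j-1}\,m_j,\qquad\beta_j=\frac{(1/2)_j}{j!},\quad m_j=d^j\int\omega_1^{2j}\,d\mu.$$
We have $\sum\beta_jz^j=(1-z)^{-1/2}$ and $\sum\beta_jz^j/(2j-1)=-(1-z)^{1/2}$. The displayed sum would therefore vanish if every $m_j$ were $1$. But $m_0=m_1=1$, and $m_j>1$ for $j\ge2$ by Jensen's inequality. Hence the sum is positive. ∎

## 4. Cumulants of local functionals

### 4.1 Local subspaces

**Lemma 5.** *Let $x\in M$ and $C\le R\le\ell^{1/4}$. There is a subspace $E(x,R)\subset H$ of dimension at most $R^C$ with the following properties.*

(i) *If $h\perp E(x,R)$ and $|y-x|\le2R$, then $|h(y)|\le e^{-R}\|h\|$.*

(ii) *If $v\in E(x,R)$ and $v'\in E(x',R)$, then $|\langle v,v'\rangle|\le R^C\rho(x,x')\|v\|\|v'\|$.*

*Proof.* Let $E(x,R)$ be spanned by the $e_{nj}$ centred at $x$ with $n<n_0=\lceil20R\rceil$.

(i) Such an $h$ vanishes to order $n_0$ at $x$. Along a unit-speed geodesic through $x$, it is a trigonometric polynomial with frequencies in $[-1,1]$, bounded by $\|h\|$. By Bernstein's inequality, all its derivatives are bounded by $\|h\|$. Taylor's formula gives $|h(y)|\le(2R)^{n_0}\|h\|/n_0!\le e^{-R}\|h\|$.

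(ii) Put $t=R^3$ and let $n<n_0$. By (3), $\mathcal E_n\asymp\mathcal E_n(t)$ on $[t,\pi\lambda/2]$. Integration by parts in (2) gives
$$\int_t^{2t}u_n'^2\le C\mathcal E_n(t)+\tau^2\int_t^{2t}u_n^2.$$
As $t$ is large, it follows that $\int_t^{2t}u_n^2\ge ct\,\mathcal E_n(t)$. Put $b_n=\int_0^{2t}u_n^2$. The normalisation of $e_{nj}$ now yields
$$c\lambda\le\int_0^{\pi\lambda/2}u_n^2\le C\lambda b_n,$$
so $b_n\ge c$.

For $v=\sum v_{nj}e_{nj}\in E(x,R)$, set $\phi=\mathbf 1_{B(x,2t)}\sum b_n^{-1}v_{nj}e_{nj}$. All the $e_{nj}$ remain orthogonal on this ball, so $v=\int\phi(y)k_y\,dy$. Moreover $\|\phi\|_{L^2}\le C\|v\|$, and hence $\|\phi\|_{L^1}\le R^C\|v\|$. Represent $v'$ in the same way and apply Lemma 4(ii). ∎

### 4.2 A pointwise bound

Let $\mathbf f=(f,f_1,\dots,f_4)$ consist of independent copies of $f$. We use three definitions.

- A smooth function $X$ on $H^5$ is *$\Lambda$-local at $x$* if $X(-\mathbf f)=X(\mathbf f)$ and, for all $j\ge0$,
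$$|D^jX(\mathbf f)[\mathbf h_1,\dots,\mathbf h_j]|\le C_j\Lambda^{C_j}(1+\|\mathbf f\|_x)^{C_j}\prod_i\|\mathbf h_i\|_x,$$
with $C_j$ independent of $\ell,\Lambda,x$.
- $X$ has *rank at least $r$* if it is orthogonal to all polynomials in $\mathbf f$ of degree less than $r$.
- Given $X_1,\dots,X_m$, the set $\{i,j\}$ is an *odd pair* if $X_i$ is odd in each of $f_1,f_2$ and does not depend on $f_3,f_4$, while $X_j$ is odd in each of $f_3,f_4$ and does not depend on $f_1,f_2$.

Suppose that $X_i$ has rank at least $r_i\ge4$, and let $\pi$ be a partition of $\{1,\dots,m\}$. A loopless multigraph $n=(n_{SS'})$ on the blocks of $\pi$ is *admissible* if:

- it is connected and all its degrees are even;
- each singleton block $\{i\}$ has degree at least $r_i$;
- each block that is an odd pair has degree at least $4$.

By Dickson's lemma, only finitely many admissible multigraphs are minimal for the coordinatewise order.

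**Lemma 6.** *Fix $m$, $N$ and the $r_i$, and let $C\le\Lambda\le2\ell$. To any points $x_1,\dots,x_m$ one can attach a partition $\pi$, with blocks of diameter at most $(\log\Lambda)^C$, such that the following holds. If $X_i$ is $\Lambda$-local at $x_i$ and has rank at least $r_i$, then the joint cumulant satisfies*
$$|\kappa(X_1,\dots,X_m)|\le C(\log\Lambda)^C\,w\sum_n\prod_{S<S'}\rho(x_S,x_{S'})^{n_{SS'}}+C\Lambda^{-N}.$$
*Here $x_S=x_{\min S}$, the sum is over the minimal admissible multigraphs, and*
$$w=\max_{\pi''\text{ refining }\pi}\ \prod_{I\in\pi''}\max\Bigl(1,\mathbb E\prod_{i\in I}|X_i|\Bigr).$$

*Proof.* **Clusters.** Let $b=b(d,m)$ be large. Put $R_0=\log^2\Lambda$ and $R_{j+1}=R_j^{2b+3}$. For some $j\le m^2$, no distance $|x_i-x_{i'}|$ lies in $(R_j,R_{j+1}]$. Take the first such $j$ and put $R=R_j$. Then $|x_i-x_{i'}|\le R$ is an equivalence relation, which defines $\pi$.

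Let $P_S$ project each copy of $f$ onto $E(x_S,R)$, and let $\xi_S$ be orthonormal coordinates of $P_S\mathbf f$. For $i\in S$, put $Y_i=\mathbb E[X_i\mid\xi_S]$. By Lemma 5(i), the field $\mathbf f-P_S\mathbf f$ has variance at most $Ce^{-2R}$ at each point of $B(x_i,3)$. Locality and (1) give
$$\|X_i-Y_i\|_p\le2\|X_i(\mathbf f)-X_i(P_S\mathbf f)\|_p\le C_p\Lambda^Ce^{-R}.$$
We may therefore replace $X_i$ by $Y_i$, at the cost of an error $O(\Lambda^{-N})$ and a constant factor in $w$. The replacement preserves ranks and parities.

**Complex interpolation of the covariance.** The vector $\xi=(\xi_S)_S$ has covariance $I+Q$, where $Q_{SS}=0$. By Lemma 5, for $b$ large, its dimension is at most $R^b$ and $\|Q_{SS'}\|\le R^b\rho(x_S,x_{S'})$. Put
$$\varepsilon_{SS'}=R^{2b+2}\rho(x_S,x_{S'})\le\tfrac12.$$
Let $Q(z)$ have blocks $z_{SS'}Q_{SS'}$, where $z_{SS'}=z_{S'S}\in\mathbb C$. On the polydisc $|z_{SS'}|\le1/\varepsilon_{SS'}$ we have $\|Q(z)\|\le mR^{-b-2}$.

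Let $\gamma$ be the standard Gaussian density, and put
$$J_z(\xi)=\det(I+Q(z))^{-1/2}\exp\Bigl(-\tfrac12\xi^T\bigl((I+Q(z))^{-1}-I\bigr)\xi\Bigr).$$
For real $z$, $J_z\gamma$ is the Gaussian density with covariance $I+Q(z)$. On the polydisc, $|J_z|\le C\exp(\|Q(z)\||\xi|^2)$, so $\|J_z\|_{L^R(\gamma)}\le C$.

Let $R'$ be the exponent conjugate to $R$. If $Y$ is a product of some of the $Y_i$ from one block, then $\|Y\|_2\le C\Lambda^C$, and so
$$\|Y\|_{R'}\le\|Y\|_1^{1-2/R}\|Y\|_2^{2/R}\le C\max(1,\|Y\|_1).$$

Define $\kappa(z)$ by the moment–cumulant formula from the moments $\int\prod_{i\in I}Y_i\,J_z\gamma$. The blocks are independent under $\gamma$. Hölder's inequality therefore shows that $\kappa(z)$ is holomorphic and bounded by $Cw$ on the polydisc. Cauchy's estimates give
$$\kappa(z)=\sum_nc_nz^n,\qquad|c_n|\le Cw\,\varepsilon^n.$$

**Only admissible multigraphs occur.** If $z_{SS'}=0$ across a cut, the two sides are independent and $\kappa(z)=0$. So $c_n=0$ for disconnected $n$. Replacing $\xi_S$ by $-\xi_S$ changes the sign of each $z_{SS'}$ and leaves every $Y_i$ unchanged. So $c_n=0$ if some degree is odd.

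As power series in $z$,
$$J_z\gamma=\exp\Bigl(\sum_{S<S'}z_{SS'}\,\partial_S^TQ_{SS'}\partial_{S'}\Bigr)\gamma.$$
Thus the coefficient of $z^n$ in $J_z$ is a polynomial of degree at most $\deg_n(S)$ in $\xi_S$.

If $S=\{i\}$, every moment containing $Y_i$ therefore involves only monomials $z^n$ with $\deg_n(S)\ge r_i$. Each term of the moment–cumulant formula has such a moment as a factor, so the same holds for $\kappa(z)$.

If $S=\{i,j\}$ is an odd pair, then $Y_iY_j$ is odd in four separate groups of variables. Both $Y_i$ and $Y_iY_j$ have rank at least $4$, and the same argument applies.

Finally, set every $z_{SS'}=1$. Since $\varepsilon_{SS'}\le\frac12$, the sum of $\varepsilon^n$ over admissible $n$ is at most a constant times the sum over the minimal ones. ∎

### 4.3 The integrated bound

**Proposition 7.** *Let $Z_i=\ell^{-d/2}\int_MX_{i,x}\,dx$ for $1\le i\le m$, where $X_{i,x}$ is $\ell$-local at $x$ and has rank at least $4$.*

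(a) *Suppose that $\mathbb E\prod_{i\in I}|X_{i,x_i}|\lesssim1$ for all sets $I$ and all points $x_i$. Then*
$$|\kappa(Z_1,\dots,Z_m)|\lesssim\ell^{-am/2}+\ell^{d-dm/2}.$$

(b) *Let $I_0$ be an odd pair or a set of at least three indices. Suppose that these expectations are $\lesssim1$ when $I\not\supset I_0$, and $\lesssim\ell$ when $I\supset I_0$. Then*
$$|\kappa(Z_1,\dots,Z_m)|\lesssim\ell^{-am/2}+\ell^{1+d-dm/2}.$$

*Proof.* We first prove a standard power-counting bound. For a fixed multigraph $n$ on $p$ vertices,
$$\int_{M^p}\prod_{i<i'}\rho(y_i,y_{i'})^{n_{ii'}}\,dy\lesssim\max_{\pi'}\ell^{\,d|\pi'|-a\,e(\pi')}.\tag{8}$$
Here $\pi'$ runs over partitions of the vertices, and $e(\pi')$ counts the edges joining different blocks.

Take $J$ minimal with $2^J\ge\pi\lambda/2$. For $0\le j\le J$, let $\pi_j$ be the partition into connected components for the relation $|y_i-y_{i'}|\le2^j$. There are $\lesssim1$ possible chains $(\pi_j)$.

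Fix a chain, and build a spanning tree by adding edges of length at most $2^j$ at step $j$. This shows that the configurations with this chain have volume at most $C\ell^d\prod_{j<J}2^{d(|\pi_j|-1)}$. On them the integrand is at most $C\prod_{j<J}2^{-ae(\pi_j)}$. Multiplying the two bounds gives (8).

Now integrate Lemma 6, with $\Lambda=\ell$, $r_i=4$ and $N$ large. For each $\pi$, the points other than the $x_S$ range over a volume $\lesssim1$. We have $w\lesssim w_\pi$, where $w_\pi=\ell$ if we are in case (b) and a block of $\pi$ contains $I_0$, and $w_\pi=1$ otherwise. By (8), it remains to bound
$$w_\pi\,\ell^{-dm/2+d|\pi'|-a\,e(\pi')}$$
for admissible $n$ and partitions $\pi'$ coarser than or equal to $\pi$.

The partition with one block gives the second term of each asserted bound. For any other $\pi'$, since $d=2a+1$, the expression equals
$$w_\pi\,\ell^{-am/2}\prod_{S\in\pi'}\ell^{\alpha(S)},\qquad\alpha(S)=2a+1-\frac{(a+1)|S|}2-\frac{a\deg S}2.$$
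Here $|S|$ is the number of indices in $S$, and $\deg S$ is the number of edges leaving $S$, which is even and positive. There are three cases.

- If $|S|=1$, then $\deg S\ge4$ and $\alpha(S)\le(1-a)/2\le0$.
- If $|S|=2$, then $\alpha(S)\le0$. If $S$ is also an odd pair and a block of $\pi$, then $\alpha(S)\le-a\le-1$.
- If $|S|\ge3$, then $\alpha(S)\le-(a+1)/2\le-1$.

When $w_\pi=\ell$, the block of $\pi'$ containing $I_0$ has $\alpha\le-1$. So the expression is always at most $\ell^{-am/2}$. ∎

## 5. Regularised nodal volumes

Let $A_x$ be the nodal volume in $B(x,1)$. Let $A_x(r)$ be the volume of the part where $|\nabla f|\le r$.

**Lemma 8.** *For $p\ge1$ and $0<r\le1$,*
$$\|A_x\|_p\le Cp,\qquad\mathbb EA_x(r)\le Cr^{d+1},\qquad\mathbb EA_x(r)^2\le Cr^{2d}\log(2/r).$$

*Proof.* For the first bound we combine the formulas of Crofton and Jensen, as in [7]. By Crofton's formula, $A_x$ is at most a constant times the average number of zeros in $[-1,1]$ of $g(t)=f(\exp_ytv)$. The average is over $y\in B(x,2)$ and unit vectors $v$.

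The process $g$ is a stationary trigonometric polynomial with frequencies in $[-1,1]$, so $\mathbb E|g(z)|^2\le e^{2|\operatorname{Im}z|}$. Jensen's formula bounds the number of zeros by
$$C\int_{|z|=2}\log^+|g(z)|\,|dz|+C\bigl|\log|g(0)|\bigr|,$$
which has $L^p$ norm at most $Cp$.

The other two bounds follow from the weighted Kac–Rice formulas [3, Ch. 6]. The first moment is at most $C\,\mathbb E[|\nabla f|\mathbf 1_{|\nabla f|\le r}]\le Cr^{d+1}$.

For the second moment, take $y,y'$ at distance $s\le2$. By Lemma 4(i), the density of $(f(y),f(y'))$ is at most $C/s$. By (4), the $d-1$ pairs of transverse derivatives are independent of each other and of $(f(y),f(y'))$. Each pair has correlation $k_\perp(s)$, so it lies in $[-r,r]^2$ with probability at most $Cr\min(1,r/s)$. Hence
$$\mathbb EA_x(r)^2\le C\int_0^2\frac{r^2}s\bigl(r\min(1,r/s)\bigr)^{d-1}s^{d-1}\,ds\le Cr^{2d}\log(2/r).\qquad∎$$

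Choose smooth radial bumps $\chi_x\ge0$, supported in $B(x,1)$, with uniformly bounded derivatives and $\int_M\chi_x\,dx=1$. Choose a smooth nondecreasing $\theta$ that equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. From now on, all cutoff parameters and the summation variable $s$ are powers of $2$. Define
$$V_x^r(f)=\int_{\{f=0\}}\chi_x\,\theta(|\nabla f|/r)\,d\mathcal H^{d-1},\qquad 0<r\le1.$$
Let $V_x^0$ be the same integral without $\theta$, so that $V=\int_MV_x^0\,dx$.

**Derivatives.** For $r>0$, $V_x^r$ is smooth on $H$ by the implicit function theorem. For smooth $\Psi$ supported where $\nabla f\ne0$, put $I(f,\Psi)=\int_{\{f=0\}}\Psi/|\nabla f|=\int_M\delta_0(f)\Psi$. Integration by parts gives
$$\frac d{dt}\Big|_{t=0}I(f+th,\Psi_t)=I\Bigl(f,\ \dot\Psi_0-\operatorname{div}\frac{h\Psi_0\nabla f}{|\nabla f|^2}\Bigr).$$

Iterate this identity, starting from $\Psi=\chi_x|\nabla f|\,\theta(|\nabla f|/r)$. The $i$-th derivatives of $p\mapsto\theta(|p|/r)$ are $O(|p|^{-i})$, uniformly in $r$. So each step loses at most two powers of $|\nabla f|$. Together with (1), this gives
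$$|D^jV_x^r(f)[h_1,\dots,h_j]|\le C_j(1+\|f\|_x)^{C_j}\prod_i\|h_i\|_x\int(1+|\nabla f|^{-2j})\,d\mathcal H^{d-1}.\tag{9}$$
The integral is over $\{f=0,\ |\nabla f|\ge r/2\}\cap B(x,1)$, and is at most
$$CA_x+C\sum_{r\le s\le1}s^{-2j}A_x(s).$$
For $V_x^r-V_x^{r'}$ with $r<r'$, the same estimate holds with the further restriction $|\nabla f|\le r'$. The integral is then at most $C\sum_{r\le s\le r'}s^{-2j}A_x(s)$.

**Locality.** Near each point of the domain of integration in (9), the nodal set is a graph of bounded slope in a ball of radius $cr/(1+\|f\|_x)$. The volume of that domain is thus polynomially bounded in $(1+\|f\|_x)/r$. Hence $V_x^r$ is $\Lambda$-local at $x$ whenever $r\ge\Lambda^{-C}$.

The projection $\Pi_j$ onto the $j$-th chaos preserves locality. Indeed, with $B=\mathbb E\,D^jX(f)$,
$$\Pi_jX(f)=\frac1{j!}\,\mathbb E\bigl[B[f+\mathrm if_1,\dots,f+\mathrm if_1]\bigm|f\bigr].$$

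For even $X$, put $X^\circ=X-\Pi_0X-\Pi_2X$. This has rank at least $4$. So do $DX^\circ(f)[f_1]$ and $D^2X^\circ(f)[f_1,f_2]$, because these operations preserve the order of each chaos. Both operations preserve locality. Rank and locality are also preserved by orthogonal mixing of the copies of $f$.

Fix $\delta\asymp\ell^{-1/2}$ and $\varepsilon_0\asymp\ell^{-10d}$, and put
$$g_x=(V_x^\delta)^\circ,\qquad b_x=(V_x^{\varepsilon_0}-V_x^\delta)^\circ.$$
Call an event *negligible* if its probability is $O(\ell^{-N})$ for every $N$. The $L^p$ norms of $\ell$-local variables grow at most polynomially, so negligible events may be discarded in moment estimates.

**Lemma 9.** *Outside a negligible event, $|g_x|\lesssim1$. Moreover,*
$$\begin{aligned}
\|Dg_x(f)[f_1]\|_3&\lesssim1,&\|Dg_x(f)[f_1]\|_4^4&\lesssim\ell,\\
\|D^2g_x(f)[f_1,f_2]\|_1&\lesssim1,&\|D^2g_x(f)[f_1,f_2]\|_2^2&\lesssim\ell,\\
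\|b_x\|_2&\lesssim\ell^{-d/2},\qquad&\|Db_x(f)[f_1]\|_2&\lesssim\ell^{-1/2}.
\end{aligned}$$

*Proof.* By hypercontractivity, $\Pi_2X$ and its derivatives in the directions $f_1,f_2$ have $L^p$ norms at most $Cp\|X\|_2$. So the subtracted terms satisfy the displayed bounds. We also get $\|g_x\|_p\le Cp$.

Markov's inequality with $p=\log^2\ell$ shows that $|g_x|$, $A_x$ and $\|\mathbf f\|_x$ are $\lesssim1$ outside a negligible event. For $\varepsilon_0\le s\le1$ and fixed $p\ge2$, Lemma 8 then gives
$$\|A_x(s)\|_1\lesssim s^{d+1},\qquad\|A_x(s)\|_p\lesssim s^{2d/p}.$$

Insert these in (9) and use $d\ge3$. For $\delta\le s\le1$:

- $s^{-2}A_x(s)$ has $L^3$ norm $\lesssim1$ and $L^4$ norm $\lesssim\delta^{-1/2}$;
- $s^{-4}A_x(s)$ has $L^1$ norm $\lesssim1$ and $L^2$ norm $\lesssim\delta^{-1}$.

This proves the first two lines. For the last line, use $\|b_x\|_2\le\|A_x(\delta)\|_2\lesssim\delta^d$, and $\|s^{-2}A_x(s)\|_2\lesssim\delta$ for $\varepsilon_0\le s\le\delta$. ∎

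## 6. Proof of Theorem 2

By Theorem 1, $\operatorname{Var}V\asymp\ell^d$. Put
$$F_r=(\operatorname{Var}V)^{-1/2}\int_M(V_x^r)^\circ\,dx.$$
Since $V[2]=0$, we have $F_0=F$. For $p\ge2$, Lemma 8 and the Cauchy–Schwarz inequality give
$$\|V_x^0-V_x^r\|_p\le C_pr^{1/p},\qquad\|F-F_r\|_p\le C_p\ell^{d/2}r^{1/p}.\tag{10}$$

Apply Proposition 7(a) to $F_r$, with $r\asymp\ell^{-N}$ and $N=N(d,m)$ large. Together with (10), this gives
$$|\kappa_m(F)|\lesssim\ell^{-m(d-1)/4}+\ell^{d-dm/2}.$$
The second term dominates for $m=3$, and the first for $m\ge4$. This proves the cumulant bounds. We turn to the distances.

### Step 1: integration by parts

Let $G=F_\delta$ and $f^{j,t}=f\cos t+f_j\sin t$. For a $C^1$ function $U$ on $H$ with polynomially bounded derivative, define
$$\mathcal DU=\int_0^{\pi/2}\mathbb E\bigl[DU(f)[f_1]\,G(f^{1,t})\bigm|f\bigr]\,dt.$$
The operator $\mathcal D$ obeys the product and chain rules, and
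$$\mathbb E[GU]=\mathbb E[\mathcal DU].\tag{11}$$
To see this, note that $\mathbb E[U(f^{1,t})G(f)]$ equals $\mathbb E[GU]$ at $t=0$ and vanishes at $t=\pi/2$. After the orthogonal substitution $(f,f_1)\mapsto(f^{1,t},f\sin t-f_1\cos t)$, its derivative in $t$ is $-\mathbb E[DU(f)[f_1]G(f^{1,t})]$.

For $0<\varepsilon<\varepsilon_0$, write
$$Y=F_\varepsilon=G+G_1+G_2,\qquad G_1=F_{\varepsilon_0}-G,\quad G_2=F_\varepsilon-F_{\varepsilon_0}.$$
Put $W=\mathcal DG-\mathbb E\mathcal DG$. We claim that, uniformly in $\varepsilon$,
$$\|W\|_2^2\lesssim\ell^{1-d},\qquad\|Y-G\|_2+\|1-\mathcal DY+W\|_2+\|\mathcal DW\|_2\lesssim\ell^{-d/2}.\tag{12}$$

### Step 2: proof of (12)

**The remainders.** Lemma 9 and Proposition 7(a) with $m=2$, applied to $\ell^{d/2}b_x$, give $\|G_1\|_2\lesssim\ell^{-d/2}$. By (10), $\|G_2\|_2$ and $\|F-F_{\varepsilon_0}\|_2$ are $O(\ell^{-d})$. Using (11), we obtain
$$|1-\mathbb E\mathcal DG|=|\mathbb EF^2-\mathbb EG^2|\lesssim\ell^{-d/2},\qquad|\mathbb E\mathcal DG_1|\lesssim\ell^{-d/2}.$$

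Interpolating the bounds of Lemma 8 between $L^2$ and a high $L^p$ gives $\|A_x(s)\|_{8/3}\le Cs^{11/5}$ for all $s\le1$. By (9) and Hölder's inequality,
$$\|\mathcal DG_2\|_2\le C\|DG_2(f)[f_1]\|_{5/2}\,\|G\|_{10}\le C\ell^d\varepsilon_0^{1/5}\le C\ell^{-d}.$$

**Variances as cumulants.** Let $Z_1,\dots,Z_m$ be functions of $(f,f_1,f_2)$, and let $Z_i'$ be the same functions of $(f,f_3,f_4)$. Say that $Z_i$ is *tied* to $Z_j$ if $Z_i$ is odd in one of $f_1,f_2$, and $Z_j$ is the only other member of the list that depends on that copy.

Changing the sign of that copy shows that any joint cumulant containing $Z_i$ but not $Z_j$ vanishes. Suppose that the ties connect the whole list. The moment–cumulant formula then gives $\mathbb E\prod Z_i=\kappa(Z_1,\dots,Z_m)$. In the expansion of $\mathbb E\prod Z_iZ_i'$, only two partitions survive. Therefore
$$\operatorname{Var}\mathbb E\Bigl[\prod_iZ_i\Bigm|f\Bigr]=\kappa(Z_1,\dots,Z_m,Z_1',\dots,Z_m').\tag{13}$$

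**First derivatives.** Apply (13) to the pair $\bigl(DU(f)[f_1],\,G(f^{1,t})\bigr)$, with $U=G$ or $U=\ell^{1/2}G_1$. By Lemma 9, Proposition 7(a) applies with $m=4$, and the cumulant is $\lesssim\ell^{1-d}$. Minkowski's inequality in $t$ gives
$$\|W\|_2^2\lesssim\ell^{1-d},\qquad\operatorname{Var}\mathcal DG_1\lesssim\ell^{-d}.$$
Since $1-\mathcal DY+W=1-\mathbb E\mathcal DG-\mathcal DG_1-\mathcal DG_2$, only $\mathcal DW$ remains to be estimated.

**Second derivatives.** Differentiating the definition of $\mathcal DG$ gives
$$\mathcal DW=\int_0^{\pi/2}\!\!\int_0^{\pi/2}\mathbb E[\,T_1+T_2\cos t\mid f\,]\,dt\,du,$$
where
$$\begin{aligned}
T_1&=D^2G(f)[f_1,f_2]\cdot G(f^{1,t})\cdot G(f^{2,u}),\\
T_2&=DG(f)[f_1]\cdot DG(f^{1,t})[f_2]\cdot G(f^{2,u}).
\end{aligned}$$
In $T_1$, the first factor is tied to both others. In $T_2$, the first is tied to the second, and the second to the third. So $\mathbb ET_1$ and $\mathbb ET_2$ are third cumulants. By Lemma 9 and Proposition 7(a), both are $\lesssim\ell^{-3a/2}+\ell^{-d/2}\lesssim\ell^{-d/2}$ in absolute value.

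By (13), the variances of $\mathbb E[T_i\mid f]$ are sixth cumulants. Lemma 9 and Hölder's inequality verify the hypothesis of Proposition 7(b), as follows.

- For $T_1$, let $I_0$ consist of the two second-derivative factors. They form an odd pair. A local product containing at most one of them has absolute expectation $\lesssim1$. With both, the bound is $\lesssim\ell$.
- For $T_2$, let $I_0$ consist of the four first-derivative factors. A local product containing at most three of them has absolute expectation $\lesssim1$. With all four, the bound is $\lesssim\ell$.

Both variances are therefore $\lesssim\ell^{-3a}+\ell^{1-2d}\lesssim\ell^{-d}$. This proves (12).

### Step 3: Stein's equation, twice

Let $h$ be either 1-Lipschitz, or continuous with $|h|\le1$. The equation
$$\varphi'(y)-y\varphi(y)=h(y)-\mathbb Eh(\mathcal N)$$
has a $C^1$ solution with $|\varphi|,|\varphi'|\le4$ [5, Lemma 2.4]. Applying (11) to $U\varphi(Y)$ gives
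$$\mathbb E\bigl[U(h(Y)-\mathbb Eh(\mathcal N))\bigr]=\mathbb E[U\varphi'(Y)(1-\mathcal DY)]-\mathbb E[\varphi(Y)\mathcal DU]-\mathbb E[U(Y-G)\varphi(Y)].\tag{14}$$

First take $U=W$, which is centred. By (12), for every continuous $h$ with $|h|\le1$,
$$|\mathbb E[Wh(Y)]|\lesssim\|W\|_2^2+\ell^{-d/2}\lesssim\ell^{-d/2}.\tag{15}$$

Next take $U=1$, and apply (15) to the function $\varphi'/4$. For both classes of test functions,
$$|\mathbb Eh(Y)-\mathbb Eh(\mathcal N)|\lesssim|\mathbb E[W\varphi'(Y)]|+\ell^{-d/2}\lesssim\ell^{-d/2}.$$
This is uniform in $h$ and $\varepsilon$. Let $\varepsilon\to0$, using (10), and take suprema over $h$. Bounded continuous test functions determine $d_{TV}$, so Theorem 2 follows. ∎

## 7. Proof of Theorem 3

Now $d=3$ and $a=1$. For a triple of points, let $s_1,s_2,s_3$ be the pairwise distances $|\cdot-\cdot|$.

### Step 1: reduction to the fourth chaos

We show that
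$$\kappa_3(V)-\kappa_3(V[4])=O(\lambda^3).\tag{16}$$
Split $(V_x^0)^\circ$ into its fourth chaos component and a remainder of rank at least $6$. The left side of (16) is then a finite sum of integrals over $M^3$ of third cumulants. In each of them, all entries have rank at least $4$, and at least one has rank at least $6$. These cumulants are uniformly bounded.

Order the sides so that $s_1\le s_2\le s_3=\Lambda$, and suppose that $\Lambda$ is large. By (10), replacing $V_x^0$ by $V_x^r$ with $r\asymp\Lambda^{-21}$ costs $O(\Lambda^{-7})$. Apply Lemma 6 with $N=7$; here $w\le C$.

One point is at distance at least $\Lambda/2$ from both others. It forms a singleton block, so it has degree at least $4$. If the other two points form one block, then $s_1\le(\log\Lambda)^C$. Otherwise there are three singletons, and every admissible multigraph has at least seven edges. In both cases the cumulant is at most
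$$C(\log\Lambda)^C\Lambda^{-4}(1+s_1)^{-3}$$
in absolute value. The integral of this bound over triples with $\Lambda\asymp2^j$ is $O(\lambda^3j^C2^{-j})$. Summing over $j$ proves (16).

### Step 2: the third moment of the fourth chaos

By Wick's formula, $\mathbb E[p_4(\zeta(x))p_4(\zeta(y))p_4(\zeta(z))]$ is a positive constant times one tensor contraction. That contraction has a copy of $\widetilde P_4$ at each vertex of the triangle and two copies of the cross-covariance on each side. In particular, it is $O(\prod_i(1+s_i)^{-2})$.

Fix $x$, and let $\mathcal I(\Lambda)$ be the integral of this expectation over the $(y,z)$ with $\Lambda<\max s_i\le2\Lambda$. The preceding bound gives $|\mathcal I(\Lambda)|\le C$. We show that $\mathcal I(\Lambda)$ has a negative limit as $\Lambda\to\infty$ and $\Lambda/\lambda\to0$.

Up to a factor $4$ from antipodal symmetry, we may take $y,z$ near $x$. By the spherical law of cosines, the measure $dy\,dz$ becomes $8\pi^2\prod_i\sigma(s_i)\,ds_i$ on the side lengths.

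By (2), $k(s)=\sin(\tau s)/(\tau\sigma(s))$. If $e$ is the direction of the geodesic, then (4) gives
$$\Sigma(s)=s^{-1}\operatorname{Im}\bigl(\exp(\mathrm i\tau s)\,\psi(-e)\psi(e)^T\bigr)+o(s^{-1})\qquad(s\to\infty,\ s/\lambda\to0).$$
For unit vectors $e,e'$ at angle $\gamma$, polarising (7) gives
$$\widetilde P_4(\psi(e),\psi(-e),\psi(e'),\psi(-e'))=-c_{3,2}\Bigl(-\frac12+\frac13+\frac{1+2\cos^2\gamma}{10}\Bigr)=-\frac{c_{3,2}}{30}(1+3\cos2\gamma).$$

Expand the six imaginary parts into exponentials. The terms with opposite phases on each of the three sides sum to
$$-c\prod_{i=1}^3\frac{1+3\cos2\gamma_i}{s_i^2},\qquad c>0,$$
where the $\gamma_i$ are the angles of the triangle. Every other term is $\prod s_i^{-2}$, times a bounded continuous function of the angles, times $\exp(2\mathrm i\tau\sum\epsilon_is_i)$ with $0\ne\epsilon\in\{0,\pm1\}^3$.

Substitute $s_i=\Lambda t_i$. The measure $\prod dt_i/t_i$ is finite on the set $\mathcal T$ of side lengths of triangles with $1<\max t_i\le2$. The spherical angles converge to the Euclidean ones. Dominated convergence removes the error terms, and the Riemann–Lebesgue lemma removes the oscillating terms. So $\mathcal I(\Lambda)$ tends to a negative multiple of
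$$\int_{\mathcal T}\prod_i(1+3\cos2\gamma_i)\,\frac{dt_i}{t_i}.$$

Write $t_i=\exp(u)\sin\gamma_i$. Then $\prod dt_i/t_i=du\,d\gamma_1\,d\gamma_2$, because the Jacobian is $\sum_{i<j}\cot\gamma_i\cot\gamma_j=1$. The integral equals
$$\log2\int_{\gamma_1,\gamma_2>0,\ \gamma_1+\gamma_2<\pi}\prod_i(1+3\cos2\gamma_i)\,d\gamma_1\,d\gamma_2=\log2\cdot\frac{\pi^2}2\Bigl(1+\frac{27}4\Bigr)>0.$$

Summing over dyadic $\Lambda$ gives $\kappa_3(V[4])\sim-c\lambda^3\log\lambda$ with $c>0$. Together with (16) and Theorem 1, this proves the asymptotics of $\mathbb EF^3$.

### Step 3: lower bounds on the distances

Fix $\eta>0$. Put $T=\ell^\eta$ and $h(t)=\max(-T^3,\min(t^3,T^3))$. All moments of $F$ are bounded by Theorem 2, so $\mathbb Eh(F)=\mathbb EF^3+O(\ell^{-2})$. Also $\mathbb Eh(\mathcal N)=0$. Hence, for large $\ell$,
$$\ell^{-3/2}\le|\mathbb Eh(F)|\le\min\bigl(2T^3d_{TV}(F,\mathcal N),\ 3T^2d_W(F,\mathcal N)\bigr).$$
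Since $\eta$ is arbitrary, Theorem 3 follows. ∎

## References

1. M. Ancona, L. Gass, T. Letendre, M. Stecconi, *Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems*, arXiv:2501.10226.
2. J. Angst, G. Poly, *On the absolute continuity of random nodal volumes*, Ann. Probab. 48 (2020).
3. J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.
4. L. Caramellino, G. Giorgio, M. Rossi, *Convergence in total variation for nonlinear functionals of random hyperspherical harmonics*, arXiv:2206.02605.
5. L. H. Y. Chen, L. Goldstein, Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.
6. F. Dalmao, A. Estrade, J. R. León, *On 3-dimensional Berry's model*, ALEA 18 (2021).
7. H. Donnelly, C. Fefferman, *Nodal sets of eigenfunctions on Riemannian manifolds*, Invent. Math. 93 (1988).
8. L. Gass, *Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points*, arXiv:2501.07356.
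9. D. Marinucci, M. Rossi, A. P. Todino, *Laguerre expansion for nodal volumes and applications*, arXiv preprint, December 2023.
10. D. Marinucci, M. Rossi, I. Wigman, *The asymptotic equivalence of the sample trispectrum and the nodal length for random spherical harmonics*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020).
11. I. Nourdin, G. Peccati, *The optimal fourth moment theorem*, Proc. Amer. Math. Soc. 143 (2015).
12. G. Peccati, M. Stecconi, *Nodal volumes as differentiable functionals of Gaussian fields*, arXiv:2403.20243.
13. M. Stecconi, A. P. Todino, *New chaos decomposition of Gaussian nodal volumes*, arXiv:2505.22350.
14. M. Stecconi, A. P. Todino, *Statistics on Yau's conjecture: variance asymptotics*, arXiv:2607.09946.
15. I. Wigman, *Fluctuations of the nodal length of random spherical harmonics*, Comm. Math. Phys. 298 (2010).
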